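\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Einstein--Maxwell Theory as an Exact Reduction of the Maxwell Action in Six Flat Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Gogberashvili proposed that the Maxwell action in flat (2+4)-space reduces on a
brane to the Einstein--Maxwell action. We give an explicit ansatz for which such
a reduction is exact, holds for every 4-dimensional metric, and yields precisely
the Einstein--Maxwell equations. The ansatz is confined to an arbitrarily thin
layer and contains no derivatives of the 4-dimensional fields. An ansatz of this
kind exists if and only if the normal space has both a time-like and a
space-like direction, so (2+4)-space is the unique smallest choice. If
derivatives are admitted, one extra time is necessary and sufficient.
\end{abstract}
\vskip 0.5cm

The idea that gravity is part of a vector field in a larger flat space goes back
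to Nordstr\"om \cite{N}, who obtained scalar gravity in this way. Gogberashvili
\cite{G1,G2} proposed a version with Einstein's gravity. He inserted into the
Maxwell action of flat (2+4)-space a potential built from Gaussian profiles, the
two embedding functions $\phi^i$ of a brane, and a 4-dimensional potential
$a_\alpha$. He argued that integration over the normal coordinates gives the
Einstein--Maxwell action.

That argument has two defects. First, the gravitational part of the potential is
a gradient; in \cite{G1} it is chosen to satisfy $F_{AB}=0$. It therefore cannot
contribute to the Maxwell action. Second, a surface in six dimensions cannot
carry a general metric. The Gauss equation expresses the 20 components of the
curvature through the 20 components of two second fundamental forms. This map is
invariant under the one-parameter group of normal rotations, so its rank is at
most 19, and by Sard's theorem it misses almost every curvature tensor.

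Theories that do obtain general metrics from an embedding need at least ten
dimensions. The Regge--Teitelboim theory \cite{RT} and its version as a field
theory in flat space \cite{P} have solutions that are not Einstein's \cite{ZP}.
These are absent for free embeddings in $N\ge14$ dimensions, or for $N\ge10$ with
special embeddings and boundary conditions \cite{BDB}. All these theories start
from the Hilbert action, which can in turn be related to the volume of a tube
around the surface \cite{W}. Another line of work imposes algebraic constraints
on a simpler theory. Examples are Nambu's constrained electrodynamics \cite{Na},
its extension to linearized gravity \cite{CJK}, and Pleba\'nski's formulation of
gravity as a constrained $BF$ theory \cite{Pl}. To our knowledge, none of these
works obtains the full Einstein--Maxwell system from the free Maxwell action.

Here we obtain it in six dimensions, and determine all the signatures in which
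this can be done. The metric will be read off from the transverse shape of the
Maxwell field, and not from an embedding. From \cite{G2} we keep the observation
that in a (1+1)-dimensional normal space the integral of the squared gradient of
a profile can vanish.

Let $X^A=(x^\alpha,y^i)$ be linear coordinates in the product of Minkowski space
and a flat normal space. The normal space has $n_t$ time-like and $n_s$
space-like directions. Space-like vectors have positive square, a dot denotes the
flat scalar product, and the fundamental mass scale is set to one. A potential
$A$ with $F=dA$ gives the 4-dimensional Lagrangian
\begin{equation}\label{L4}
L_4=-\frac14\int F_{AB}F^{AB}\,d^{\,n_t+n_s}y .
\end{equation}
We write $L\simeq L'$ when two Lagrangians have the same Euler--Lagrange
expressions, as they do if they differ by a divergence.

The Lagrangian to be reproduced is
$\sqrt{-g}\,[M_{Pl}^2(R-2\Lambda)-\frac14f_{\alpha\beta}f^{\alpha\beta}]$, where
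$f=da$ and indices are raised with $g$. Up to a divergence it equals \cite{LL}
\begin{equation}\label{EM}
L_{EM}=\sqrt{-g}\left[M_{Pl}^2\,g^{\alpha\beta}
\left(\Gamma^\gamma_{\alpha\delta}\Gamma^\delta_{\beta\gamma}
-\Gamma^\gamma_{\alpha\beta}\Gamma^\delta_{\gamma\delta}\right)
-2M_{Pl}^2\Lambda-\tfrac14f_{\alpha\beta}f^{\alpha\beta}\right].
\end{equation}
This is a special case of
\begin{equation}\label{L}
L=\tfrac12G^{\alpha\beta}_{IJ}(\Phi)\,\partial_\alpha\Phi^I\partial_\beta\Phi^J
+H^\alpha_I(\Phi)\,\partial_\alpha\Phi^I-V(\Phi),\qquad I,J=1,\dots,n ,
\end{equation}
with $\Phi=(g_{\alpha\beta},a_\alpha)$, $n=14$ and $H=0$. We treat the general
form (\ref{L}), with coefficients smooth on an open set of values of $\Phi$. It
also covers gravity coupled to Yang--Mills and Higgs fields.

We distinguish two kinds of reduction. In both, the ansatz is smooth and has no
explicit dependence on $x$. It decreases rapidly in $y$ together with all its
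derivatives, locally uniformly in the fields.

An \emph{algebraic reduction} to $L$ is an ansatz
$A_B=\mathcal A_B(\Phi(x),w(x),y)$, where $w\in\mathbb R^l$ are auxiliary fields
and $l=0$ is allowed. We require that $L_4\simeq L'(\Phi,\partial\Phi,w)$, that
the equations for $w$ have a unique solution $w(\Phi,\partial\Phi)$, and that
substituting this solution into $L'$ gives a Lagrangian $\simeq L$.

A \emph{differential reduction} to $L$ is a finite sum
$A=\sum_j C_j\,\theta_{jB}(y)\,dX^B$ with $L_4\simeq L$. Here the amplitudes $C_j$
may depend on $\Phi$ and on finitely many of its derivatives. The ansatz of
\cite{G2} also contains derivatives.

We prove three statements.

\medskip
\noindent(I) \emph{In (2+4)-space, every Lagrangian (\ref{L}) has an algebraic
reduction supported in $|y^i|<\epsilon$, for any $\epsilon>0$. The stationary
points of the Maxwell action within the ansatz correspond one-to-one to the
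solutions of the field equations of $L$.}

\smallskip
\noindent(II) \emph{An algebraic reduction to $L_{EM}$ exists if and only if
$n_t\ge1$ and $n_s\ge1$. It always needs auxiliary fields.}

\smallskip
\noindent(III) \emph{A differential reduction to $L_{EM}$ exists if and only if
$n_t\ge1$.}
\medskip

We begin with the profiles for (I). Let the normal metric be
$-d\tau^2+d\kappa^2$, and put
\[
u=\tau+\kappa,\qquad D=\partial_\kappa-\partial_\tau,\qquad
\Box_\perp=\partial_\kappa^2-\partial_\tau^2 .
\]
Then $du\cdot du=0$, and $du\cdot d\psi=D\psi$ for any function
$\psi(\tau,\kappa)$. Choose a smooth nonzero function $\lambda(\tau,\kappa)$ of
small compact support, symmetric under $\tau\leftrightarrow\kappa$, and set
$\chi=\Box_\perp\lambda$. Neither $\chi$ nor $D\lambda$ vanishes identically, as
the Fourier transform shows. We may therefore normalize $\lambda$ and choose a
constant $\nu$ so that
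\begin{equation}\label{norm}
\int\chi^2=1,\qquad \nu^2\int(D\lambda)^2=1 .
\end{equation}
These integrals and the next ones are over the $(\tau,\kappa)$-plane. We also have
\begin{equation}\label{orth}
\int d\chi\cdot d\lambda=-1,\qquad
\int d\lambda\cdot d\lambda=\int\chi\lambda=0,\qquad
\int\lambda D\lambda=\int\lambda D\chi=0 .
\end{equation}
The first relation follows by integrating by parts. The second follows from the
symmetry of $\lambda$ and another integration by parts. The third holds because
$D$ and $D\Box_\perp$ are antisymmetric operators.

Let $c$ and $b$ be constant 1-forms on Minkowski space with
$c\cdot c=b\cdot b=0$; the value $b=0$ is allowed. Let $q,p,r$ be arbitrary
functions of $x$. The ansatz will be a sum of blocks
\begin{equation}\label{block}
A=q\,\chi\,c+p\,d\lambda+\nu\,r\,\lambda\,du+\lambda\,b .
\end{equation}
The field strength of a block has tangential, mixed and normal parts, which are
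mutually orthogonal:
\begin{align}
F_\parallel&=\chi\,dq\wedge c,\nonumber\\
F_{\rm mix}&=-q\,c\wedge d\chi+(dp-b)\wedge d\lambda+\nu\lambda\,dr\wedge du,
\label{F}\\
F_\perp&=\nu\,r\,d\lambda\wedge du .\nonumber
\end{align}
For the scalar product $\langle F,F\rangle=\frac12F_{AB}F^{AB}$ one has
\[
\langle\omega_1\wedge\omega_2,\omega_3\wedge\omega_4\rangle
=(\omega_1\cdot\omega_3)(\omega_2\cdot\omega_4)
-(\omega_1\cdot\omega_4)(\omega_2\cdot\omega_3).
\]
Since $c$ and $du$ are null, (\ref{norm}) gives
\[
\int\langle F_\parallel,F_\parallel\rangle=-(c\cdot dq)^2,\qquad
\int\langle F_\perp,F_\perp\rangle=-r^2 .
\]
The squares of the three terms of $F_{\rm mix}$ drop out, because $c\cdot c$,
$\int d\lambda\cdot d\lambda$ and $du\cdot du$ vanish. The two cross terms that
contain $dr$ are proportional to $\int\lambda D\chi$ and $\int\lambda D\lambda$,
so they drop out too. What remains is
$\int\langle F_{\rm mix},F_{\rm mix}\rangle=2q\,c\cdot(dp-b)$. One block therefore
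gives exactly
\begin{equation}\label{Lblock}
L_4=\tfrac12(c\cdot dq)^2-q\,c\cdot dp+\tfrac12r^2+q\,c\cdot b .
\end{equation}
Neither $p$ nor $r$ has a kinetic term. This is where the signature of the normal
space is used.

Choose the coordinates $x^\alpha$ along four independent null vectors, scaled so
that $|\det\eta_{\alpha\beta}|=1$. This linear change preserves the form
(\ref{L}). The 1-forms $c_{(\alpha)}=\eta_{\alpha\beta}dx^\beta$ are then null,
and $c_{(\alpha)}\cdot dq=\partial_\alpha q$. Fix a null $b$ with
$b\cdot c_{(0)}=-1$. For each $\alpha=0,\dots,3$ and $K=0,\dots,n+1$, take a
translate $\lambda_{\alpha K}$ of $\lambda$, and put
$\chi_{\alpha K}=\Box_\perp\lambda_{\alpha K}$. We choose the supports to be
disjoint and to lie in $|\tau|,|\kappa|<\epsilon$. The full ansatz is
\begin{equation}\label{ansatz}
A=\sum_{\alpha,K}\left(q^K\chi_{\alpha K}\,c_{(\alpha)}
+p_{\alpha K}\,d\lambda_{\alpha K}
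+\nu\,r_{\alpha K}\lambda_{\alpha K}\,du\right)+\lambda_{0,n+1}\,b .
\end{equation}
Write $Z_{\alpha K}=\partial_\alpha q^K$. We regard $Z$, $p$ and $r$ as vectors in
Euclidean $\mathbb R^{4(n+2)}$, with scalar product $(\,,)$ and norm $|\cdot|$.
The blocks do not overlap, so their Lagrangians (\ref{Lblock}) add:
\begin{equation}\label{Lsum}
L_4=\tfrac12|Z|^2+(p,Z)+\tfrac12|r|^2-q^{n+1}-\partial_\alpha j^\alpha,
\qquad j^\alpha=\sum_Kq^Kp_{\alpha K}.
\end{equation}

It remains to express $q$ and $p$ through $\Phi$ and $r$. We realize a nonlinear
kinetic term on a submanifold of a flat space of amplitudes. This idea comes from
Nash's theorem \cite{Nash}, as applied to sigma models by Douglas \cite{D} and to
dynamical systems by Tao \cite{T}. Here an explicit formula replaces that theorem.

Regard $G$ as a symmetric $4n\times4n$ matrix and $H$ as a vector in
$\mathbb R^{4n}$. Put
\begin{equation}\label{q}
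q^0=\rho,\qquad q^I=\rho\,\Phi^I,\qquad q^{n+1}=V(\Phi),\qquad
\rho^2=(1+|\Phi|^2)(1+\operatorname{tr}G^2).
\end{equation}
Then $\partial\Phi=TZ$, where $T(\Phi)$ is the linear map
\[
(TZ)_{\alpha I}=\rho^{-1}\left(Z_{\alpha I}-\Phi^IZ_{\alpha0}\right).
\]
Its operator norm is given by $\|T\|^2=(1+|\Phi|^2)/\rho^2$. Hence
\[
\|T^{\top}GT\|\le\frac{\sqrt{\operatorname{tr}G^2}}{1+\operatorname{tr}G^2}\le\frac12 .
\]
The binomial series for the symmetric matrix $S$ below therefore converges and
is smooth in $\Phi$. We set
\begin{equation}\label{p}
S(\Phi)=\left(1-T^{\top}GT\right)^{1/2},\qquad p=T^{\top}H-S\,r .
\end{equation}
With (\ref{q}) and (\ref{p}), the potential (\ref{ansatz}) depends only on the
values of $\Phi$ and $r$, and not on their derivatives.

Insert these expressions into (\ref{Lsum}) and complete the square in $r$:
\[
L_4=\tfrac12|r-SZ|^2+\tfrac12\left(Z,(1-S^2)Z\right)+(H,TZ)-V
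-\partial_\alpha j^\alpha .
\]
Since $1-S^2=T^\top GT$ and $TZ=\partial\Phi$, we arrive at the identity
\begin{equation}\label{main}
-\frac14\int F_{AB}F^{AB}\,d\tau\,d\kappa
=L(\Phi,\partial\Phi)+\tfrac12|r-SZ|^2-\partial_\alpha j^\alpha .
\end{equation}
It holds at every point $x$, for arbitrary $\Phi(x)$ and $r(x)$. No expansion in
$\epsilon$ or in the curvature has been made. The fields $r$ play the same role as
the connection in Palatini's formalism, or the auxiliary field of \cite{CR}.

We now vary the action, with variations of compact support in any open region of
$x$. Variation of $r$ gives $r=SZ$. On this solution the first variation of the
square in (\ref{main}) vanishes, so variation of $\Phi$ gives the Euler--Lagrange
equations of $L$. Conversely, every solution of those equations, supplemented by
$r=SZ$, is a stationary point.

Different fields $\Phi$ give gauge-inequivalent bulk potentials. Indeed,
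(\ref{orth}) and (\ref{F}) imply
\[
\left(\int F_{\beta i}\,\partial^i\lambda_{\alpha K}\,d\tau\,d\kappa\right)dx^\beta
=q^Kc_{(\alpha)},
\]
so $\Phi^I=q^I/q^0$ is determined by the field strength. This proves (I).

For $L=L_{EM}$ the ansatz has 64 blocks, and the field equations are
\begin{equation}\label{eqs}
R_{\alpha\beta}-\tfrac12Rg_{\alpha\beta}+\Lambda g_{\alpha\beta}
=\frac{1}{2M_{Pl}^2}\left(f_{\alpha\gamma}f_\beta{}^\gamma
-\tfrac14g_{\alpha\beta}f_{\gamma\delta}f^{\gamma\delta}\right),\qquad
\nabla_\alpha f^{\alpha\beta}=0 .
\end{equation}
Every solution on a coordinate region occurs, including Kerr--Newman and arbitrary
gravitational waves, and there are no other solutions. In particular the photon is
massless on every background, and the extra time adds no ghost to the reduced
theory. If we take for $g$ the metric induced on a surface $y^i=\phi^i(x)$ and put
$r=SZ$, then (\ref{main}) gives the equality of actions sought in \cite{G2}.

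We turn to (II). Suppose that $n_t,n_s\ge1$ and that there are further normal
coordinates $z$. Multiply (\ref{ansatz}) by a profile $\zeta(z)$ of compact
support with $\int\zeta^2dz=1$. This adds to $L_4$ the term
\[
-\frac12\int d\zeta\cdot d\zeta\;dz\int A\cdot A\;d\tau\,d\kappa .
\]
For each block,
\[
A\cdot A=2q\,(c\cdot b)\,\chi\lambda+p^2\,d\lambda\cdot d\lambda
+2\nu\,p\,r\,\lambda D\lambda ,
\]
and this integrates to zero by (\ref{orth}). So (\ref{main}) is unchanged.

For the converse, consider any algebraic reduction to $L_{EM}$, and write
$\Psi=(\Phi,w)$. The part of $L_4$ that is quadratic in derivatives has the form
$\frac12\mathcal G^{\alpha\beta}_{MN}\partial_\alpha\Psi^M\partial_\beta\Psi^N$.
For a 4-covector $k$ and a vector $h$ in field space, define
$\sigma(k,h)=\mathcal G^{\alpha\beta}_{MN}k_\alpha k_\beta h^Mh^N$. This quantity
is fixed by the coefficients of the second derivatives in the Euler--Lagrange
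expressions, so it is unchanged under $\simeq$. With
$\xi_B=h^M\partial\mathcal A_B/\partial\Psi^M$, formula (\ref{L4}) gives
\begin{equation}\label{symbol}
\sigma(k,h)=\int\left[(k^\alpha\xi_\alpha)^2
-k^2\left(\xi_\alpha\xi^\alpha+\eta^{ij}\xi_i\xi_j\right)\right]d^{\,n_t+n_s}y .
\end{equation}
In particular, $\sigma\ge0$ for null $k$.

The Einstein action violates this inequality. At $g=\eta$, for null $k$ and a
metric perturbation $h_{\alpha\beta}$, its quadratic (Fierz--Pauli) part \cite{FP}
gives
\[
\sigma=M_{Pl}^2\left[k_\alpha h^{\alpha\beta}\,k^\gamma h_{\gamma\beta}
-k_\alpha k_\beta h^{\alpha\beta}\,h^\gamma{}_\gamma\right].
\]
Take $h_{\alpha\beta}=\ell_\alpha\ell_\beta+e_\alpha e_\beta$, where $\ell$ is
null, $\ell\cdot k=1$, and $e$ is a unit space-like vector orthogonal to $k$ and
$\ell$. Then $\sigma=-M_{Pl}^2<0$. So, in any signature, the ansatz must depend on
$w$. Otherwise $L'$ would be independent of $w$ too, and we would have
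$L_4\simeq L_{EM}$.

Now let $h$ point along the auxiliary fields. Since $L'$ contains no derivatives
of $w$, we have $\sigma(k,h)=0$ for all $k$. For null $k$, (\ref{symbol}) then
gives $k^\alpha\xi_\alpha=0$. Null vectors span Minkowski space, so
$\xi_\alpha=0$. For $k^2\ne0$ we obtain $\int\eta^{ij}\xi_i\xi_j=0$. If $n_t=0$ or
$n_s=0$, this forces $\xi_i=0$ as well. The ansatz is then independent of $w$,
which we have just excluded. This proves (II).

For (III), suppose first that $n_t\ge1$. Take a compactly supported profile
$\psi(y)$ with $\int\psi^2=1$ and $m^2:=-\int d\psi\cdot d\psi>0$. A profile that
is narrow enough in a time-like direction has this property. Let $\psi_1,\psi_2$
be two translates of $\psi$ with disjoint supports. For 4-dimensional 1-forms
$C_1,C_2$, the potential $A=\psi_1C_1+\psi_2C_2$ gives
\[
L_4=\sum_{j=1,2}\left[-\tfrac12\langle dC_j,dC_j\rangle+\tfrac12m^2\,C_j\cdot C_j\right].
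\]
Let $c,b,e$ be constant 1-forms with $c$ and $b$ null, $b\cdot c=-1$, $e\cdot e=1$
and $e\cdot c=0$. For any function $W(x)$ put $v=c\cdot dW$ and
\begin{equation}\label{five}
C_1=W\,c+m^{-2}(dv-b),\qquad C_2=m^{-1}\left[(e\cdot dW)\,c-v\,e\right].
\end{equation}
Then $dC_1=dW\wedge c$, and $C_2$ is divergence-free. The four terms of $L_4$ are
\begin{align*}
-\tfrac12\langle dC_1,dC_1\rangle&=\tfrac12v^2,&
\tfrac12m^2C_1\cdot C_1&\simeq W-v^2+\frac{dv\cdot dv}{2m^2},\\
-\tfrac12\langle dC_2,dC_2\rangle&\simeq-\frac{dv\cdot dv}{2m^2},&
\tfrac12m^2C_2\cdot C_2&=\tfrac12v^2 ,
\end{align*}
where only divergences have been dropped. Their sum is $W$, and we may take
$W=L_{EM}$. Thus five dimensions with two times already suffice. However,
(\ref{five}) contains the desired Lagrangian itself. This shows how weak a
requirement a differential reduction is, and it is why we exclude derivatives
in (I).

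Now suppose that $n_t=0$ and that a differential reduction exists. Let $t$ be the
Minkowski time. Take $a=0$ and $g=e^{2\varphi(t)}\eta$, with $\varphi$ compactly
supported in an interval $(0,t_0)$. Let $\mathsf E(t)$ and $\mathsf B(t)$ be the
electric and magnetic parts of the bulk field. In the norm of $L^2(dy)$,
\[
L_4=\tfrac12\|\mathsf E\|^2-\tfrac12\|\mathsf B\|^2 .
\]
By the Bianchi identity, $\dot{\mathsf B}$ is the spatial exterior derivative of
$\mathsf E$. The field $\mathsf E$ stays in a fixed finite-dimensional space of
profiles, so $\|\dot{\mathsf B}\|\le\mu\|\mathsf E\|$ with a constant $\mu$ that
depends only on the profiles. Also $\mathsf B(0)$ does not depend on $\varphi$.
The Cauchy--Schwarz inequality gives, for $0\le t\le t_0$,
\[
\|\mathsf B(t)\|^2\le2\|\mathsf B(0)\|^2+2\mu^2t_0\int_0^{t_0}\|\mathsf E\|^2dt' .
\]
Fix $t_0$ with $2\mu^2t_0^2\le1$. Then
\begin{equation}\label{bound}
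\int_0^{t_0}L_4\,dt\ge-t_0\|\mathsf B(0)\|^2\qquad\text{for all }\varphi .
\end{equation}

Since $L_4\simeq L_{EM}$, their integrals over $(0,t_0)$ have the same first
variation, and so differ by a constant independent of $\varphi$. But
\[
\int_0^{t_0}L_{EM}\,dt=-M_{Pl}^2\int_0^{t_0}
\left(6e^{2\varphi}\dot\varphi^2+2\Lambda e^{4\varphi}\right)dt .
\]
This tends to $-\infty$ for bounded $\varphi$ that oscillate more and more
rapidly, by the familiar wrong sign of the conformal mode \cite{GHP}. This
contradicts (\ref{bound}) and proves (III).

Finally, we state the limits of these results. The ansatz is a constraint on the
Maxwell field, and not a solution of the source-free bulk equations. In (2+4)-space
this is unavoidable for a field built from finitely many rapidly decreasing
profiles. To see it, let $\mathcal F$ be a Cartesian component of such a field
strength. The source-free equations give $(\Box_4+\Box_\perp)\mathcal F=0$. The
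span of the functions $\mathcal F(x,\cdot)$ is finite-dimensional and contains
$\Box_4\mathcal F(x,\cdot)$, so it is invariant under $\Box_\perp$. If it were
nonzero, it would contain a square-integrable eigenfunction of $\Box_\perp$,
possibly complex. The Fourier transform of this function would be supported on a
set of measure zero, which is impossible. Hence $\mathcal F=0$.

Thus (\ref{ansatz}) is held in place by a current $J^B=\partial_AF^{AB}$ supported
in the layer. Equations (\ref{eqs}), together with $r=SZ$, say exactly that this
current does no virtual work on the allowed variations:
\[
\int J^B\,\frac{\partial\mathcal A_B}{\partial\Psi^M}\,d\tau\,d\kappa=0 .
\]
We do not derive the constraint from any dynamics. General covariance is a
symmetry of the reduced theory only. The constants $M_{Pl}$ and $\Lambda$ are
inputs, unrelated to $\epsilon$. Statements (II) and (III) concern the two classes
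of reduction defined above, with flat product coordinates. Since (I) holds for
every Lagrangian (\ref{L}), the existence of a reduction does not single out
Einstein's theory. It does single out the signature: (2+4)-space is the smallest
flat space in which a derivative-free constraint turns the Maxwell action into the
full Einstein--Maxwell theory.

\begin{thebibliography}{99}
\bibitem{N} G. Nordstr\"om, Phys. Z. {\bf 15}, 504 (1914).
\bibitem{G1} M. Gogberashvili, \emph{Brane gravity from bulk vector field},
hep-th/0203090.
\bibitem{G2} M. Gogberashvili, \emph{Unification of gravity and electro-magnetism
in six dimensions}, hep-th/0203254.
\bibitem{RT} T. Regge and C. Teitelboim, in \emph{Proceedings of the First Marcel
Grossmann Meeting}, ed. R. Ruffini (North-Holland, 1977), p. 77.
\bibitem{P} S. A. Paston, \emph{Gravity as a field theory in flat space-time},
arXiv:1111.1104.
\bibitem{ZP} A. J. Ziyatdinov and S. A. Paston, \emph{Analysis of the equations of
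motion of fictitious matter in embedding theory}, arXiv:2608.11379.
\bibitem{BDB} M. D. Bustamante, F. Debbasch and M.-E. Brachet, \emph{Classical
gravitation as free membrane dynamics}, gr-qc/0509090.
\bibitem{W} S. Willison, \emph{Lovelock gravity and Weyl's tube formula},
arXiv:0904.3224.
\bibitem{Na} Y. Nambu, Prog. Theor. Phys. Suppl., Extra Number, 190 (1968).
\bibitem{CJK} J. L. Chkareuli, J. Jejelava and Z. Kepuladze, \emph{Lorentzian
Goldstone modes shared among photons and gravitons}, arXiv:1709.02736.
\bibitem{Pl} J. F. Pleba\'nski, J. Math. Phys. {\bf 18}, 2511 (1977).
\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{The Classical Theory of
Fields}, 4th ed. (Pergamon, 1975), \S93.
\bibitem{Nash} J. Nash, Ann. Math. {\bf 63}, 20 (1956).
\bibitem{D} M. R. Douglas, \emph{Spaces of quantum field theories},
arXiv:1005.2779.
\bibitem{T} T. Tao, \emph{On the universality of potential well dynamics},
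arXiv:1707.02389.
\bibitem{CR} C. Cheung and G. N. Remmen, \emph{Hidden simplicity of the gravity
action}, arXiv:1705.00626.
\bibitem{FP} M. Fierz and W. Pauli, Proc. Roy. Soc. A {\bf 173}, 211 (1939).
\bibitem{GHP} G. W. Gibbons, S. W. Hawking and M. J. Perry, Nucl. Phys. B
{\bf 138}, 141 (1978).
\end{thebibliography}
\end{document}
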